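\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The global regularity of vortex patches by touching from both sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that $C^{1+\gamma}$ patches remain of class $C^{1+\gamma}$ for all times when the velocity is the convolution of the patch with an odd kernel, homogeneous of degree $-1$ and of class $C^2$ off the origin. The solution is constructed globally in time by Euler's polygon method, following the size of two convex sets which touch the boundary from either side. It is unique among all weak solutions with values in $[0,1]$.
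\end{abstract}

\section{Introduction}

The vorticity $\omega$ of a planar ideal incompressible fluid is carried by the velocity $v=\omega\star\nabla^\perp N$, where $N(x)=\frac1{2\pi}\log|x|$. By Yudovich's theorem \cite{Y}, the characteristic function of a bounded domain $D_0$ evolves into the characteristic function of a domain $D_t$, called a vortex patch. Chemin \cite{Ch} showed that if $D_0$ is of class $C^{1+\gamma}$, $0<\gamma<1$, then so is $D_t$ for every $t$. Other proofs are due to Bertozzi and Constantin \cite{BC} and to Serfati \cite{Se}; see also \cite{R}. The aggregation kernel $-\nabla N$ was treated in \cite{BGLV}.

We are concerned with the more general equation
\begin{equation}\label{eq}
\begin{aligned}
\partial_t\omega+v\cdot\nabla\omega&=0,\\
v(\cdot,t)&=\omega(\cdot,t)\star k,\\
\omega(\cdot,0)&=\chi_{D_0},
\end{aligned}
\end{equation}
in which $k\in C^2(\R^2\setminus\{0\},\R^2)$ is odd and homogeneous of degree $-1$. The field $v$ need not be divergence free. We prove the following.

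\begin{theorem*}
Let $D_0$ be a bounded simply connected domain of class $C^{1+\gamma}$, $0<\gamma<1$. Then \eqref{eq} has a weak solution $\omega(\cdot,t)=\chi_{D_t}$, $t\in\R$, where each $D_t$ is a bounded simply connected domain of class $C^{1+\gamma}$. It is the only weak solution with values in $[0,1]$. In particular, it is unique among characteristic functions of $C^{1+\gamma}$ domains.
\end{theorem*}

With uniqueness in the class of $C^{1+\gamma}$ patches, this is the theorem of Cantero, Mateu, Orobitg and Verdera \cite{CMOV}, who work in any dimension, and of Verdera \cite{V}, who gave a shorter proof in the plane. Both proofs start from a local solution of the contour dynamics equation, which is an ODE in a H\"older space, and continue it by means of a commutator estimate and a logarithmic inequality for singular integrals. The commutator is obtained from special defining functions in \cite{CMOV} and from Whitney's extension theorem in \cite{V}.

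The proof below needs no local existence theory, parametrization, defining function, extension theorem or commutator. Existence and regularity use only calculus and the Arzel\`a--Ascoli theorem, and all the integrals in that part converge absolutely.

As in \cite{V}, a weak solution on $[0,T)$ is a function $\omega\in L^\infty([0,T),L^1\cap L^\infty)$ such that
\begin{equation}\label{weak}
\int\omega\varphi\,dx\,\Big|_0^t=\int_0^t\!\!\int\omega\,\big(\partial_s\varphi+v\cdot\nabla\varphi+\varphi\dv v\big)\,dx\,ds
\end{equation}
for all $0<t<T$ and all compactly supported $\varphi\in C^1(\R^2\times[0,t])$, with $\omega(\cdot,0)=\chi_{D_0}$. Such a function is weakly continuous in time, so its bounds hold for every $t$. The last term in \eqref{weak} makes sense because of the Calder\'on--Zygmund inequality \cite[Chapter II, \S4.2 and \S6.2]{S}: for $f\in L^1\cap L^\infty$,
\begin{equation}\label{cz}
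\|\nabla(f\star k)\|_q\le Cq\,\|f\|_q,\qquad 2\le q<\infty,
\end{equation}
with $C$ depending only on $k$. We use \eqref{cz} only for uniqueness.

Here is the plan. We measure the smoothness of a domain $D$ by a single length $\ell$, the size of two convex ``drops'' touching $\partial D$ from either side at each point. Comparison with a half-plane gives
\[
|\nabla^2v(x)|\le C\ell^{-\gamma}\dist(x,\partial D)^{\gamma-1}.
\]
It follows that $v$ is of class $C^{1+\gamma}$ on each drop, and therefore $I+hv$ maps a drop onto a set containing a slightly smaller one (section~\ref{s2}). It also follows that $v$ is Lipschitz, with constant $L$ of the order of $1+\log(\diam D/\ell)$ (section~\ref{s3}). One step $D\mapsto(I+hv)(D)$ then multiplies $L$ by at most $1+Ch$, and iterating this step produces the solution on any time interval (section~\ref{s4}).

Several ingredients are known, although we prove them here. Drops are the pseudo-balls of Alvarado, Brigham, Maz'ya, Mitrea and Ziad\'e \cite{ABMMZ}, who characterized Lyapunov domains by them. Comparison with a half-plane is used in \cite{BC} and \cite{MOV}. Bounds like the one above appear in \cite{KRYZ} for the Biot--Savart kernel and in \cite{Va} for even singular integrals, and the passage to a H\"older estimate is the classical argument of Hardy and Littlewood. The uniqueness proof combines Yudovich's $L^q$ argument with a distance-weighted error of the kind used for interface problems in \cite{FH}. For the Cauchy kernel, uniqueness for all bounded compactly supported data was recently proved in \cite{C+} by quasiconformal methods. Our contribution is the observation that the drop condition propagates by itself, already for the discrete scheme, together with the direct uniqueness argument.

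\section{The a priori estimate}\label{s2}

In this section and the next, $C$ denotes constants depending only on $k$ and $\gamma$. The \emph{drop} with tip $p$, axis $\nu$ (a unit vector) and size $\ell>0$ is
\[
P(p,\nu,\ell)=\{y\in\R^2:\ (y-p)\cdot\nu>\ell^{-\gamma}|y-p|^{1+\gamma}\}.
\]
For $\gamma=1$ this would be a disc of diameter $\ell$. A drop is open and convex, increases with $\ell$, lies in $B(p,\ell)$, and contains $p+s\nu$ for $0<s<\ell$. All drops are similar, so each contains a disc of radius $c\ell$, where $c=c(\gamma)\in(0,1)$.

If $e\cdot\nu>0$, then $p+se$ belongs to the drop for small $s>0$. The same is true of a disc with inner normal $\nu$ at its boundary point $p$. Hence a drop with tip $p$ can be disjoint from a second such drop, or from such a disc, only if the two directions $\nu,\nu'$ are opposite. Otherwise take $e=\nu+\nu'$.

We call a nonempty bounded open set $D$ \emph{$\ell$-regular} if each $p\in\partial D$ is the tip of two drops of size $\ell$, one contained in $D$ and the other in $\R^2\setminus D$. As for the two-sided ball condition, $D$ is of class $C^{1+\gamma}$ if and only if it is $\ell$-regular for some $\ell$. The short proof is in the appendix.

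Let $D$ be $\ell$-regular, and set
\[
R=\diam D\ge\ell,\qquad d(x)=\dist(x,\partial D),\qquad v=\chi_D\star k.
\]
The two drops at $p\in\partial D$ have opposite axes. Let $\nu_p$ be the axis of the outer one and let $H_p=\{y:(y-p)\cdot\nu_p<0\}$. Neither drop meets $\partial D$ or the symmetric difference $D\triangle H_p$, that is,
\begin{equation}\label{flat}
|(y-p)\cdot\nu_p|\le\ell^{-\gamma}|y-p|^{1+\gamma},\qquad y\in\partial D\cup(D\triangle H_p).
\end{equation}
If $x\notin\partial D$ and $p$ is a point of $\partial D$ nearest to $x$, then the disc $B(x,d(x))$ misses one of the drops at $p$. Therefore
\begin{equation}\label{near}
x=p\pm d(x)\nu_p,\qquad\text{and}\qquad\chi_D=\chi_{H_p}\ \text{ on }B(x,d(x)).
\end{equation}

\begin{lemma}\label{l1}
The field $v$ is of class $C^2$ off $\partial D$, and for $x\notin\partial D$
\[
|\nabla v(x)|\le C\log\Big(1+\frac R{d(x)}\Big),\qquad|\nabla^2v(x)|\le C\ell^{-\gamma}d(x)^{\gamma-1}.
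\]
\end{lemma}

\begin{proof}
Fix $x$ and a nearest point $p\in\partial D$, and write $d=d(x)$, $H=H_p$. Put $\tilde k(z)=\eta(|z|/d)k(z)$, where $\eta$ is a fixed smooth function equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. The function $k-\tilde k$ is odd and vanishes for $|z|\ge d/2$, while $\chi_D$ is constant on $B(x,d)$. Hence
\begin{equation}\label{cut}
v=\chi_D\star\tilde k\qquad\text{on }B(x,d/2).
\end{equation}
So $v$ is $C^2$ there. The first bound follows from $|\nabla\tilde k(z)|\le C(d+|z|)^{-2}$ and $|D|\le\pi R^2$.

We claim that
\begin{equation}\label{half}
\int_H\nabla^2\tilde k(x-y)\,dy=0.
\end{equation}
Choose coordinates with $\nu_p=(0,1)$, so that $x-H=\{z:z_2>a\}$ with $a=\pm d$. The integrals of $\partial_1\partial_j\tilde k$ over this half-plane vanish, as one sees by integrating first in $z_1$. For the remaining derivative use Euler's identity in the form $z_2\,\partial_2k=-\partial_1(z_1k)$. It gives
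\[
\int_{z_2>a}\partial_2^2\tilde k\,dz=-\int_{\R}\partial_2k(s,a)\,ds=\frac1a\Big[s\,k(s,a)\Big]_{s=-\infty}^{s=+\infty}.
\]
Since $k$ is odd and homogeneous of degree $-1$, we have $s\,k(s,a)=k(1,a/s)$ for $s$ of either sign. Both limits are thus $k(1,0)$, and \eqref{half} is proved.

By \eqref{cut} and \eqref{half},
\[
|\nabla^2v(x)|\le C\int_{D\triangle H}\frac{dy}{|x-y|^3}.
\]
For $y\in D\triangle H$ we have $|x-y|\ge d$ by \eqref{near}, whence $|y-p|+d\le3|x-y|$. By \eqref{flat}, the circle $|y-p|=r$ meets $D\triangle H$ in a set of length at most $2\pi\ell^{-\gamma}r^{1+\gamma}$. Consequently
\[
|\nabla^2v(x)|\le C\ell^{-\gamma}\int_0^\infty\frac{r^{1+\gamma}}{(r+d)^3}\,dr=C\ell^{-\gamma}d^{\gamma-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l2}
If $P$ is a drop of size $\ell$ which does not meet $\partial D$, then
\[
|\nabla v(x)-\nabla v(y)|\le C\,(|x-y|/\ell)^\gamma,\qquad x,y\in P.
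\]
\end{lemma}

\begin{proof}
Take a disc $B(z,c\ell)\subset P$. For $w\in P$ and $0<s\le1$ put $w_s=(1-s)w+sz$. By convexity $B(w_s,cs\ell)\subset P$, so Lemma~\ref{l1} gives $|\nabla^2v(w_s)|\le C\ell^{-1}s^{\gamma-1}$. Let $r=|x-y|/(2\ell)<1$. Integrating $\nabla^2v$ along the polygonal line with vertices $x,x_r,y_r,y$ we get
\[
|\nabla v(x)-\nabla v(y)|\le C\int_0^rs^{\gamma-1}\,ds+Cr\cdot r^{\gamma-1}\le Cr^\gamma.\qedhere
\]
\end{proof}

The next lemma controls the loss of smoothness in one time step. It does not involve the kernel.

\begin{lemma}\label{l3}
Let $P$ be a drop with tip $p$ and size $\ell$, and let $0<\varepsilon\le\frac12$. Suppose that $u:\R^2\to\R^2$ is $\varepsilon$-Lipschitz, is of class $C^1$ on $P$, and satisfies
\[
|\nabla u(x)-\nabla u(y)|\le\varepsilon\,(|x-y|/\ell)^\gamma,\qquad x,y\in P.
\]
Then $\Phi=I+u$ is a homeomorphism of the plane, and $\Phi(P)$ contains a drop with tip $\Phi(p)$ and size $\ell'=\ell e^{-6\varepsilon/\gamma}$.
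\end{lemma}

\begin{proof}
By the contraction principle $\Phi$ is bijective, and since $1-\varepsilon\ge e^{-2\varepsilon}$,
\begin{equation}\label{bil}
e^{-2\varepsilon}|x-y|\le|\Phi(x)-\Phi(y)|\le e^{\varepsilon}|x-y|.
\end{equation}
We may assume that $p=\Phi(p)=0$. Let $\nu$ be the axis of $P$, and let $A$ be the limit of $\nabla\Phi$ at $0$ from within $P$. Then $|A-I|\le\varepsilon$ and, $P$ being convex,
\[
|\Phi(y)-Ay|\le\varepsilon\ell^{-\gamma}|y|^{1+\gamma},\qquad y\in\overline P.
\]
Define the unit vector $\nu'$ by $A^{T}\nu'=\lambda\nu$ with $\lambda>0$. Then $\lambda\le1+\varepsilon$ and
\begin{equation}\label{tay}
|\Phi(y)\cdot\nu'-\lambda\,y\cdot\nu|\le\varepsilon\ell^{-\gamma}|y|^{1+\gamma},\qquad y\in\overline P.
\end{equation}
For $y\in\partial P$ we have $y\cdot\nu=\ell^{-\gamma}|y|^{1+\gamma}$, and so, by \eqref{tay} and \eqref{bil},
\[
\Phi(y)\cdot\nu'\le(1+2\varepsilon)\ell^{-\gamma}|y|^{1+\gamma}\le e^{6\varepsilon}\ell^{-\gamma}|\Phi(y)|^{1+\gamma}.
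\]
This says that the drop $P'=P(0,\nu',\ell')$ does not meet $\Phi(\partial P)=\partial\Phi(P)$. It does meet $\Phi(P)$, because by \eqref{tay} it contains $\Phi(s\nu)$ for small $s>0$. As $P'$ is connected, $P'\subset\Phi(P)$.
\end{proof}

\section{The logarithmic inequality}\label{s3}

We keep the notation of section~\ref{s2}.

\begin{lemma}\label{l4}
The field $v$ is Lipschitz on $\R^2$ with constant at most
\[
L=C_0\big(1+\log(R/\ell)\big),
\]
where $C_0$ depends only on $k$ and $\gamma$.
\end{lemma}

\begin{proof}
If $d(x)\ge c\ell$, then $|\nabla v(x)|\le C(1+\log(R/\ell))$ by Lemma~\ref{l1}. If $0<d(x)<c\ell$, then by \eqref{near} $x$ lies in one of the two drops at a nearest boundary point. That drop contains a point $z$ with $d(z)\ge c\ell$, and $|\nabla v(x)-\nabla v(z)|\le C$ by Lemma~\ref{l2}. Thus $|\nabla v|\le L$ off $\partial D$. This suffices, because $v$ is continuous and almost every line meets $\partial D$, which is a finite union of $C^1$ arcs, in a finite set.
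\end{proof}

We take $C_0$ larger than the constant in Lemma~\ref{l2}. If $h>0$ and $hL\le\frac12$, then Lemma~\ref{l3} applies to $u=hv$, with $\varepsilon=hL$, on both drops at every point of $\partial D$. Hence $D'=(I+hv)(D)$ is $\ell'$-regular and has diameter $R'$, where
\begin{equation}\label{step1}
\ell'=\ell e^{-6hL/\gamma},\qquad R'\le Re^{hL}.
\end{equation}
The new constant $L'=C_0(1+\log(R'/\ell'))$ therefore satisfies
\begin{equation}\label{step2}
L'\le(1+C_1h)L,\qquad C_1=C_0(1+6/\gamma).
\end{equation}

\section{End of the proof}\label{s4}

It is enough to prove existence and uniqueness on $[0,T]$ for each $T>0$. The solutions obtained for different $T$ then agree, and negative times are covered by replacing $k$ with $-k$. From now on constants may also depend on $D_0$ and $T$.

\medskip
\noindent\textbf{Existence.} Choose $\ell_0$ so that $D_0$ is $\ell_0$-regular. Let $L_0$ be the corresponding constant of Lemma~\ref{l4}, and set $\Lambda=L_0e^{C_1T}$. For $h=T/m$, with $m$ an integer so large that $h\Lambda\le\frac12$, define
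\[
Y_0=I,\qquad\Omega_j=Y_j(D_0),\qquad v_j=\chi_{\Omega_j}\star k,\qquad Y_{j+1}=(I+hv_j)\circ Y_j.
\]
By \eqref{step2} and induction, the constant $L_j$ attached to $\Omega_j$ is at most $L_0(1+C_1h)^j\le\Lambda$ for $j\le m$. By \eqref{step1} and \eqref{bil}, for all these $j$ the set $\Omega_j$ is $\ell_*$-regular with $\ell_*=\ell_0e^{-6\Lambda T/\gamma}$, and the maps $Y_j$ and $Y_j^{-1}$ are $e^{2\Lambda T}$-Lipschitz. Moreover $\|v_j\|_\infty\le C\diam\Omega_j\le C$.

For $jh\le t<(j+1)h$ write $X^h(\cdot,t)=Y_j$, $D^h_t=\Omega_j$ and $v^h(\cdot,t)=v_j$. Then
\begin{equation}\label{approx}
X^h(\alpha,t)=\alpha+\int_0^tv^h(X^h(\alpha,s),s)\,ds+O(h).
\end{equation}
The maps $X^h$ and their spatial inverses are within $O(h)$ of maps which are uniformly Lipschitz in space and time. By the Arzel\`a--Ascoli theorem they converge locally uniformly, along a sequence $h\to0$, to Lipschitz maps $X$ and $X^{-1}$ on $\R^2\times[0,T]$ which are inverse to each other at each time. Put
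\[
D_t=X(D_0,t),\qquad\omega(\cdot,t)=\chi_{D_t},\qquad v(\cdot,t)=\chi_{D_t}\star k.
\]
Each $D_t$ is a bounded simply connected domain, and $\partial D_t=X(\partial D_0,t)$ has zero area.

The domain $D_t$ is $\ell_*$-regular, and hence of class $C^{1+\gamma}$. Indeed, let $p=X(\alpha,t)$ with $\alpha\in\partial D_0$. Along a subsequence, the axes of the inner drops of $D_t^h$ at $X^h(\alpha,t)$ converge to some $\nu$. Each point of $P=P(p,\nu,\ell_*)$ eventually lies in these drops. So the open set $X^{-1}(P,t)$ is contained in $\overline{D_0}$, hence in $D_0$, which means that $P\subset D_t$. The outer drop is obtained in the same way.

Off $\partial D_t$ we have $\chi_{D^h_t}\to\chi_{D_t}$, so $v^h\to v$ pointwise by dominated convergence. The fields $v^h$ are uniformly bounded and $\Lambda$-Lipschitz in space. Passing to the limit in \eqref{approx}, we find that $X$ is the flow of $v$.

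Likewise $\chi_{D_s}\to\chi_{D_t}$ almost everywhere as $s\to t$. Thus $v$ is continuous and, by \eqref{cut}, the bounded function $\nabla v$ is continuous on $\{(x,t):x\in D_t\}$. Trajectories issuing from $D_0$ stay in this set, so $J=\det\nabla X$ satisfies Liouville's equation $\partial_tJ=J\,(\dv v)(X,t)$ on $D_0$. Differentiating the identity
\[
\int_{D_t}\varphi(x,t)\,dx=\int_{D_0}\varphi(X(\alpha,t),t)\,J(\alpha,t)\,d\alpha
\]
in time gives \eqref{weak}.

\medskip
\noindent\textbf{Uniqueness.} Let $\tilde\omega$ be a weak solution with $0\le\tilde\omega\le1$. Set $\tilde v=\tilde\omega\star k$, which is bounded, and $f=\omega-\tilde\omega$. Let $\phi_0$ equal $\min(1,\dist(\cdot,\partial D_0))$ on $D_0$ and minus that function outside $D_0$, and put $\phi(x,t)=\phi_0(X^{-1}(x,t))$. Then $\phi$ is Lipschitz, $|\phi|\le1$, and $\partial_t\phi+v\cdot\nabla\phi=0$ almost everywhere. Since $f$ and $\phi$ have the same sign,
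\[
E(t):=\int f\phi\,dx=\int|f|\,|\phi|\,dx.
\]
As $\phi\ne0$ almost everywhere, it suffices to show that $E=0$.

By mollification and truncation, $\phi$ is an admissible test function in \eqref{weak} for the pair $(\tilde\omega,\tilde v)$. The same identity holds for the pair $(\omega,\tilde v)$. Indeed, $\omega\phi=\phi^+$ is Lipschitz with compact support, and
\[
\omega\,(\partial_t\phi+\tilde v\cdot\nabla\phi+\phi\dv\tilde v)=\partial_t\phi^++\dv(\phi^+\tilde v).
\]
Subtracting the two identities and using $\tilde v-v=-f\star k$, we obtain
\begin{equation}\label{E}
E(t)=\int_0^t\!\!\int\big(f\phi\,\dv\tilde v-f\,(f\star k)\cdot\nabla\phi\big)\,dx\,ds.
\end{equation}
Let $q\ge2$; the constants below do not depend on $q$. Since $|f\phi|\le1$, H\"older's inequality and \eqref{cz} give
\[
\int|f\phi\,\dv\tilde v|\,dx\le Cq\,E^{1-1/q}.
\]
For the second term in \eqref{E} we use the estimate
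\begin{equation}\label{strip}
\int_{\{|\phi|\le\delta\}}\frac{|f(y)|}{|x-y|}\,dy\le Cq\,\delta^{1-1/q},\qquad x\in\R^2,\quad0<\delta\le1.
\end{equation}
For $\delta=1$ it holds because $f$ is bounded in $L^1\cap L^\infty$. For $\delta<1$ the set $\{|\phi|\le\delta\}$ is the image under $X(\cdot,t)$ of the $\delta$-neighbourhood of $\partial D_0$. Since $\partial D_0$ is a finite union of Lipschitz graphs, this set is covered by a fixed number of images of the rectangle $|y_1|\le C$, $|y_2|\le C\delta$ under uniformly bilipschitz maps of the plane. So it suffices to integrate $|x-y|^{-1}$ over that rectangle, for arbitrary $x$. There \eqref{strip} follows from
\[
|x-y|^{-1}\le|x_1-y_1|^{-1+1/q}\,|x_2-y_2|^{-1/q}.
\]

Now $\nabla\phi$ is bounded. By symmetry in $x$ and $y$, then \eqref{strip} with $\delta=|\phi(x)|$, and finally H\"older's inequality,
\begin{align*}
\int|f\,(f\star k)\cdot\nabla\phi|\,dx&\le C\iint_{|\phi(y)|\le|\phi(x)|}\frac{|f(x)|\,|f(y)|}{|x-y|}\,dy\,dx\\
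&\le Cq\int|f|\,|\phi|^{1-1/q}\,dx\le Cq\,E^{1-1/q}.
\end{align*}
Thus $E(t)\le Cq\int_0^tE(s)^{1-1/q}\,ds$, which implies $E(t)\le(Ct)^q$. Letting $q\to\infty$ we get $E(t)=0$ for $t<1/C$. Repeating the argument finitely many times gives $E=0$ on the whole time interval. The theorem is proved.\qed

\section{Appendix: drops and domains of class $C^{1+\gamma}$}

An open set is of class $C^{1+\gamma}$ if near each boundary point, in suitable orthonormal coordinates, it has the form $\{y_2<g(y_1)\}$ with $g\in C^{1+\gamma}$. The following characterization is due to \cite{ABMMZ}.

\begin{lemma}
A nonempty bounded open set $D$ is of class $C^{1+\gamma}$ if and only if it is $\ell$-regular for some $\ell>0$.
\end{lemma}

\begin{proof}
Let $D$ be of class $C^{1+\gamma}$. By compactness there are $r,M>0$ with the following property. For each $p\in\partial D$ the set $D$ is given in $B(p,r)$ by $G<0$, where $G(y)=y_2-g(y_1)$ in suitable coordinates and
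\[
|G(y)-\nabla G(p)\cdot(y-p)|\le M|y-p|^{1+\gamma}.
\]
Take $\ell=\min(r,M^{-1/\gamma})$ and $\nu=\nabla G(p)/|\nabla G(p)|$. Since $|\nabla G(p)|\ge1$, we have $\pm G>0$ on $P(p,\pm\nu,\ell)$. So $D$ is $\ell$-regular.

Conversely, let $D$ be $\ell$-regular, and assume after a dilation that $\ell=1$. We first show that
\begin{equation}\label{normal}
|\nu_p-\nu_w|\le10\,|p-w|^\gamma,\qquad p,w\in\partial D.
\end{equation}
Set $r=|p-w|$ and $\theta=\frac12|\nu_w-\nu_p|$, and suppose that $\theta>5r^\gamma$. The unit vector $e=(\nu_w-\nu_p)/(2\theta)$ satisfies $e\cdot\nu_w=-e\cdot\nu_p=\theta$. For $y=p+re$ we obtain, using \eqref{flat},
\[
-(y-p)\cdot\nu_p=r\theta>|y-p|^{1+\gamma},\qquad(y-w)\cdot\nu_w\ge r\theta-r^{1+\gamma}>|y-w|^{1+\gamma},
\]
because $|y-w|\le2r$. Then $y$ lies both in the inner drop at $p$ and in the outer drop at $w$, which is impossible. This proves \eqref{normal}.

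Now fix $p\in\partial D$ and choose coordinates with $p=0$ and $\nu_p=(0,1)$. If $0<b<1$ is small, then by \eqref{flat} and \eqref{normal} any two points $w,w'$ of $\partial D\cap[-b,b]^2$ satisfy
\begin{equation}\label{graph}
|w_2'-w_2|\le|(w'-w)\cdot\nu_w|+|\nu_w-\nu_p|\,|w'-w|\le\tfrac12|w'-w|.
\end{equation}
Choose $0<a<b$ so that the top and bottom sides of $[-a,a]\times[-b,b]$ lie in the outer and inner drop at $p$, respectively. Every vertical segment joining these sides meets $\partial D$, and by \eqref{graph} it does so exactly once. In this rectangle $D$ is therefore the region below the graph of a Lipschitz function $g$. By \eqref{flat}, the graph has at each of its points $w$ a tangent line orthogonal to $\nu_w$. Hence $g'(w_1)=-(\nu_w)_1/(\nu_w)_2$, and $g'\in C^\gamma$ by \eqref{normal}.
\end{proof}

\end{document}
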